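# Invariant manifolds of the capillary jet by rotating time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Yang constructed stable and unstable manifolds for the capillary water jet, including the infinite jet, which has no spectral gap. We give a short, self-contained proof of their theorem. For functions holomorphic in a sector of the complex time plane, the linearized equation has a solution operator that gains the $3/2$ derivatives lost by the nonlinearity. The implicit function theorem therefore gives existence. Translation invariance gives regularity, and one energy identity gives uniqueness. The manifolds turn out to be real-analytic. A last, separate section treats the center invariant set.

## 1. Introduction

### 1.1. The main theorem

Let $\mathbb G=\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$. Consider an axisymmetric irrotational jet with surface $r=R:=\rho+\eta(t,x)$, $x\in\mathbb G$. Let $\psi$ be the trace of the harmonic velocity potential $\Psi$, and put $G[\eta]\psi=(\Psi_r-\eta_x\Psi_x)|_{r=R}$. Then $u=(\eta,\psi)$ solves $\partial_tu=F(u)$, where

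$$
F_1=G[\eta]\psi,\qquad
F_2=-\frac{\psi_x^2}{2}+\frac{(G[\eta]\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}+\partial_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}-\frac1{R\sqrt{1+\eta_x^2}}+\frac1\rho. \tag{1}
$$

Write $X^s=H^{s+1}\times H^{s+1/2}$, with norm $\|\cdot\|_s$. Solutions are understood to be continuous in time with values in $X^3$. The linearization $L=F'(0)$ is the Fourier multiplier

$$
L(\xi)=\begin{pmatrix}0&g(\xi)\\ \rho^{-2}-\xi^2&0\end{pmatrix},\qquad g(\xi)=|\xi|\frac{I_1(\rho|\xi|)}{I_0(\rho|\xi|)} ,
$$

where $I_0,I_1$ are modified Bessel functions. Its eigenvalues are $\pm\Lambda(\xi)$, with $\Lambda^2=g(\xi)(\rho^{-2}-\xi^2)$. We take $\Lambda\ge0$ for $|\xi|\le1/\rho$.

Fix $0<\mu<\max_{|\xi|\le 1/\rho}\Lambda$ and set

$$
P=\tfrac12(1-L/\Lambda)\,\mathbf 1_{\{\Lambda^2\ge\mu^2\}}(D_x),\qquad E=\operatorname{Ran}P,\qquad E(r)=\{f\in E:\|f\|_3<r\}.
$$

The space $E$ is the stable subspace $E^\mu_{\mathtt s}$ of [SY].

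**Theorem A.** *Let $\mathbb G=\mathbb R$ or $\mathbb T$, and $\rho>0$. There are $r,\varepsilon>0$ and a map $K:E(r)\to\bigcap_sX^s$, with image $M$, such that the following hold.*

*(a) For every $s\ge3$, the map $K:E(r)\to X^s$ is real-analytic, with $PK(f)=f$, $K(0)=0$ and $K'(0)f=f$. Thus $M$ is a real-analytic submanifold of $X^s$, and $T_0M=E$.*

*(b) The solution with initial value $K(f)$ exists for all $t\geq0$ and satisfies $\|u(t)\|_s\le C_se^{-\mu t}\|f\|_3$ for every $s$.*

*(c) If a solution satisfies $\|u(t)\|_3<\varepsilon$ on an interval and meets $M$ there, then it lies in $M$ on the whole interval.*

*(d) Every solution with $\|u(t)\|_3=O(e^{-\mu t})$ as $t\to+\infty$ lies in $M$ for all large $t$.*

*The symmetry $(t,\eta,\psi)\mapsto(-t,\eta,-\psi)$ gives the corresponding unstable manifold.*

This contains the main theorem of Shao and Yang [SY, Theorem 1.1]. Indeed, fix any $s_0\ge3$. By (b)–(d), a forward orbit in the $\varepsilon$-neighborhood starts on $M$ if and only if it is $O(e^{-\mu t})$ in $X^{s_0}$. This characterization makes $M$ unique near $0$. As in [SY], the equivalence is local; part (d) describes the decaying orbits that leave the neighborhood and return. The dimension of $M$ is that of $E$. It is finite on $\mathbb T$ and infinite on $\mathbb R$, so the word "finite-dimensional" in [SY, Theorem 1.1] applies only to $\mathbb T$.

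We also recover [SY, Corollary 1.2]. On $\mathbb T$ with $\rho<1$, let

$$
\mu_*=\min\{\Lambda(\xi):\xi\in\mathbb Z,\ 0<|\xi|<1/\rho\}.
$$

For $\mu\le\mu_*$ the manifolds are nested near $0$, by the characterization, and they are graphs over the same space $E$. Hence they coincide near $0$. Their dimension is twice the largest integer below $1/\rho$.

### 1.2. Previous results and what is new

The linear instability goes back to Plateau and Rayleigh [R]. Local well-posedness is treated in [HK, Y]. Lin and Zeng [LZ] constructed unstable manifolds for the Euler equations in a fixed domain and raised the question for free boundaries. The obstacle is that $F-L$ loses $3/2$ derivatives, while $e^{tL}$ gains none. I know of two earlier ways around it.

* Shao and Yang [SY] proved Theorem A with $C^\infty$ in place of analytic, for $s_0>5$. They paralinearize $G[\eta]$ with smooth tame remainders and symmetrize the system. They then construct a solution-dependent propagator and differentiate it with respect to the solution.
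* Shatah and Zeng [SZ] proved a general theorem for quasilinear equations, including capillary water waves. They also use solution-dependent evolution operators, with bounds in a strong norm and contraction in a weaker one. They assume a spectral gap, which the infinite jet does not have.

Our proof of Theorem A (§§2–5) uses no paradifferential calculus, solution-dependent propagator, tame estimate, higher-order energy estimate or local existence theorem for (1). It also gives analyticity and lowers the threshold to $s_0\ge3$.

The main observation is this. A dispersive mode of frequency $\omega\asymp|\xi|^{3/2}$ contributes

$$
-\int_0^\infty e^{-i\omega\tau}h(t+\tau)\,d\tau
$$

to the Lyapunov–Perron equation. If $h$ is holomorphic in a sector, we can integrate along $\arg\tau=-\pi/4$ instead. The kernel then has $L^1$ norm $\sqrt2/\omega$, which is a gain of exactly $3/2$ derivatives. We can afford to work in a sector because the stable linear solutions decay throughout it.

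Several ingredients are borrowed. Tilted rays are familiar in the study of exponentially small splitting; see [GGSZ] for a semilinear equation. Combining maximal regularity with a fixed point is standard for parabolic equations [DL]. Regularity through translations is Angenent's parameter trick [A]. Analyticity of Dirichlet–Neumann operators by flattening is standard (see [BMV]). The Hamiltonian structure is Zakharov's [Z], and its Hessian also serves as an energy in [SZ]. The limit $\nu\uparrow\mu$ in Lemma 6 is adapted from [SY].

## 2. The equation

We complexify the spaces whenever we speak of holomorphic maps.

**Lemma 1.** *For $s\ge3/2$, the map $F$ is holomorphic from a ball about $0$ in $X^s$ to $X^{s-3/2}$.*

*Proof.* Let $\mathbb D\subset\mathbb R^2$ be the unit disc. Flatten the fluid domain by $\Phi(x,y)=\Psi(x,R(x)y)$, $y\in\mathbb D$. The Dirichlet form, divided by $2\pi$, becomes

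$$
\mathcal D_\eta(\Phi,\Theta)=\frac1{2\pi}\int_{\mathbb G\times\mathbb D}\nabla_y\Phi\cdot\nabla_y\Theta+(R\Phi_x-\eta_x\,y\cdot\nabla_y\Phi)(R\Theta_x-\eta_x\,y\cdot\nabla_y\Theta).
$$

Put $V^\sigma=\langle D_x\rangle^{-\sigma}H^1(\mathbb G\times\mathbb D)$ and $V_0^\sigma=\langle D_x\rangle^{-\sigma}H_0^1(\mathbb G\times\mathbb D)$. Since $H^s(\mathbb G)$ is an algebra, $\mathcal D_\eta$ is a bounded form on $V^s\times V^{-s}$, depending polynomially on $\eta\in H^{s+1}$. By Plancherel's theorem, the extension $\mathcal E\psi=e^{(|y|-1)\langle D_x\rangle}\psi$ is bounded from $H^{\sigma+1/2}$ to $V^\sigma$ for every real $\sigma$.

The form $\mathcal D_0$ is coercive on $H^1_0$ by Poincaré's inequality in $\mathbb D$, and it commutes with $\langle D_x\rangle$. So it defines an isomorphism $V_0^s\to(V_0^{-s})^*$. By a Neumann series, so does $\mathcal D_\eta$ for small $\eta$. Hence the solution $\Phi\in\mathcal E\psi+V_0^s$ of $\mathcal D_\eta(\Phi,\cdot)|_{V_0^{-s}}=0$ is holomorphic in $u\in X^s$. For real $u$ it is the flattened potential. Green's formula

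$$
\int R\,(G[\eta]\psi)\,\theta\,dx=\mathcal D_\eta(\Phi,\mathcal E\theta)
$$

has a right side that is bounded for $\theta\in H^{1/2-s}$. Therefore $G[\eta]\psi\in H^{s-1/2}$ is holomorphic in $u$. Since $H^{s-1/2}$ is also an algebra, (1) shows that $F_2\in H^{s-1}$ is holomorphic in $u$. ∎

To make the symplectic form constant, we use the change of variables

$$
z=\kappa(u)=\big(\eta+\eta^2/(2\rho),\ \psi\big).
$$

It is biholomorphic near $0$ in $X^s$ for $s\geq 0$, and $\kappa'(0)=1$. The equation becomes $\dot z=W(z)$, where $W\circ\kappa=(RF_1/\rho,F_2)$. Lemma 1 holds for $W$, and $W'(0)=L$.

Put $\Omega(a,b)=\int(a_1b_2-a_2b_1)\,dx$. This form puts $X^0$ and $X^{-3/2}$ in duality. Call a bounded operator $A:X^{3/2}\to X^0$ *Hamiltonian* if $\Omega(Aa,b)=\Omega(Ab,a)$ for all $a,b\in X^{3/2}$.

**Lemma 2.** *The operator $W'(z)$ is Hamiltonian for small real $z\in X^{3/2}$.*

*Proof.* Consider the energy

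$$
\mathcal H(u)=\frac1{4\pi}\int_{\rm fluid}|\nabla\Psi|^2+\int\Big(R\big(\sqrt{1+\eta_x^2}-1\big)-\frac{\eta^2}{2\rho}\Big)dx .
$$

It is analytic near $0$ in $X^{3/2}$, so we may compute its differential on smooth data. Let $B=\Psi_r|_{r=R}$. When $u$ varies in the direction $a$, the variation of $\Psi$ has boundary value $a_2-Ba_1$. Differentiating the integral over the moving domain and using Green's formula, we find that the first term varies by

$$
\int R\,\Big(\tfrac12|\nabla\Psi|^2a_1+(a_2-Ba_1)\,G[\eta]\psi\Big)dx .
$$

On the surface, $|\nabla\Psi|^2=B^2+(\psi_x-B\eta_x)^2$ and $G[\eta]\psi=(1+\eta_x^2)B-\eta_x\psi_x$. Hence

$$
\tfrac12|\nabla\Psi|^2-B\,G[\eta]\psi=\tfrac12\psi_x^2-\tfrac12(1+\eta_x^2)B^2,
$$

which is minus the sum of the first two terms of $F_2$. The $L^2$ gradient of the second term of $\mathcal H$ is $-R$ times the sum of the last three terms of $F_2$. Thus

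$$
d\mathcal H(u)a=\int R\,(F_1a_2-F_2a_1)\,dx=\rho\,\Omega\big(W(\kappa(u)),\kappa'(u)a\big).
$$

So $\rho\,\Omega(W'(z)\,\cdot,\cdot)$ is the Hessian of $\mathcal H\circ\kappa^{-1}$, and it is symmetric. ∎

**The linear flow.** Let $\Delta_0$ be the Fourier projection onto $\rho|\xi|\le2$. For $j\ge1$, let $\Delta_j$ be the Fourier projection onto $2^j<\rho|\xi|\le2^{j+1}$.

On the range of $\Delta_0$, all the norms $\|\cdot\|_s$ are equivalent and $L$ is bounded. With $Q=\Delta_0-P$ we have

$$
\|e^{tL}P\|\le Ce^{-\mu\operatorname{Re}t}\quad(\operatorname{Re}t\ge0),\qquad \|e^{-\tau L}Q\|\le Ce^{\mu\tau}\quad(\tau\ge0). \tag{2}
$$

Indeed, where $\Lambda^2\ge\mu^2$, we have $LP=-\Lambda P$ and $LQ=\Lambda Q$. Where $\Lambda^2<\mu^2$, use $e^{-\tau L}=\cosh(\tau\Lambda)-L\sinh(\tau\Lambda)/\Lambda$. The two coefficients are bounded by $\cosh(\tau\mu)$ and $\sinh(\tau\mu)/\mu$.

On the range of $\Delta_j$, $j\ge1$, we have $\Lambda=i\omega$ with $\omega\asymp2^{3j/2}$, because $g(\xi)\sim|\xi|$ at infinity. The projections

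$$
\Pi_j^\pm=\tfrac12\big(1\pm L/(i\omega)\big)\Delta_j
$$

are bounded on $X^s$ uniformly in $j$, and $L\Pi_j^\pm=\pm i\omega\,\Pi_j^\pm$.

## 3. Existence and regularity

Let $\Sigma=\{t\in\mathbb C\setminus\{0\}:|\arg t|<\pi/4\}$, viewed as a planar domain. For $\beta>0$, let $\mathcal A^s_\beta$ be the Hilbert space of holomorphic functions $u:\Sigma\to X^s$ with

$$
\|u\|_{\mathcal A^s_\beta}=\|e^{\beta t}u\|_{H^2(\Sigma;X^s)}<\infty .
$$

Write $N=F-L$. We need three facts.

**(S1)** By the Sobolev embedding $H^2(\Sigma)\subset C_b(\overline\Sigma)\cap W^{1,4}(\Sigma)$, each $u\in\mathcal A^s_\beta$ is continuous on $\overline\Sigma$, and $\|u(t)\|_s\le Ce^{-\beta\operatorname{Re}t}\|u\|_{\mathcal A^s_\beta}$.

**(S2)** For $\tau\in\overline\Sigma$ we have $\Sigma+\tau\subset\Sigma$. So the shift $u\mapsto u(\cdot+\tau)$ has norm at most $e^{-\beta\operatorname{Re}\tau}$ on $\mathcal A^s_\beta$. It is strongly continuous in $\tau$.

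**(S3)** The map $N$ is holomorphic from a ball in $\mathcal A^3_\beta$ to $\mathcal A^{3/2}_{2\beta}$, and it vanishes to second order at $0$.

To see (S3), use Lemma 1 to write $N(u)=\sum_{n\ge2}N_n(u,\dots,u)$, where $N_n:(X^3)^n\to X^{3/2}$ is $n$-linear of norm at most $C^n$. We have

$$
e^{2\beta t}N_n(u_1,\dots,u_n)=e^{-(n-2)\beta t}N_n(e^{\beta t}u_1,\dots,e^{\beta t}u_n).
$$

By Leibniz's rule and the embedding in (S1), its $H^2$ norm is at most $C_1^n\prod_i\|u_i\|_{\mathcal A^3_\beta}$. So the series converges on a small ball.

Now fix $\beta=3\mu/4$, so that $\beta<\mu<2\beta$.

**Lemma 3.** *There is a bounded operator $T:\mathcal A^{3/2}_{2\beta}\to\mathcal A^3_\beta$ such that*

$$
(\partial_t-L)Th=h,\qquad P(Th)(0)=0,\qquad \|Th(t)\|_3\le Ce^{-\mu\operatorname{Re}t}\|h\|_{\mathcal A^{3/2}_{2\beta}} .
$$

*It commutes with translations in $x$ and with the conjugation $h(t)\mapsto\overline{h(\bar t)}$.*

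*Proof.* Set $T=T_P+T_Q+\sum_{j\ge1}(T_j^++T_j^-)$, where

$$
T_Ph(t)=\int_0^te^{(t-\tau)L}Ph(\tau)\,d\tau,\qquad T_Qh=-\int_0^\infty e^{-\tau L}Qh(\cdot+\tau)\,d\tau,
$$

$$
T_j^\pm h=-\int_{e^{\mp i\pi/4}\mathbb R_+}e^{-\tau L}\,\Pi_j^\pm h(\cdot+\tau)\,d\tau .
$$

In the last integral, $e^{-\tau L}$ acts as the multiplier $e^{\mp i\omega\tau}$, which has modulus $e^{-\omega|\tau|/\sqrt2}$. By (S2),

$$
\|T_j^\pm h\|_{\mathcal A^3_{2\beta}}\le C\,2^{-3j/2}\|\Delta_jh\|_{\mathcal A^3_{2\beta}}\le C\|\Delta_jh\|_{\mathcal A^{3/2}_{2\beta}} .
$$

Different $j$ give orthogonal terms, so $\sum_j(T_j^++T_j^-)$ is bounded from $\mathcal A^{3/2}_{2\beta}$ to $\mathcal A^3_{2\beta}$. The same is true of $T_Q$, by (2), (S2) and $2\beta>\mu$. For these terms, the pointwise bound follows from (S1).

For $w=T_Ph$, integrate along the segment from $0$ to $t$. Then (2) and (S1) give $\|w(t)\|_3\le Ce^{-\mu\operatorname{Re}t}\|h\|$. Since $\beta<\mu$, it follows that $e^{\beta t}w\in L^2(\Sigma;X^3)$. The equation $w'=Lw+Ph$ then bounds the first two derivatives, so $w\in\mathcal A^3_\beta$.

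Finally, holomorphy gives

$$
(\partial_t-L)\big[e^{-\tau L}h(t+\tau)\big]=\partial_\tau\big[e^{-\tau L}h(t+\tau)\big]
$$

on each frequency block. Hence $(\partial_t-L)T_Qh=Qh$ and $(\partial_t-L)T_j^\pm h=\Pi_j^\pm h$. Summing gives $(\partial_t-L)Th=h$. Also $PTh=T_Ph$ vanishes at $t=0$. Every term commutes with translations. Conjugation commutes with $T_P$ and $T_Q$, and it exchanges $T_j^+$ with $T_j^-$. ∎

Let $\mathcal B^s$ be the Banach space of $u\in C([0,\infty);X^s)$ with finite norm $\sup_{t\ge0}e^{\mu t}\|u(t)\|_s$.

**Proposition 4.** *For some $r>0$ there are real solutions $u_f$, $f\in E(r)$, with $Pu_f(0)=f$ and $u_f(0)=f+O(\|f\|_3^2)$ in $X^3$. For every $s\geq3$, the map $f\mapsto u_f\in\mathcal B^s$ is analytic on $E(r)$, and $\|u_f\|_{\mathcal B^s}\le C_s\|f\|_3$.*

*Proof.* By (2), the map $f\mapsto e^{tL}f$ is bounded from the complexification of $E$ to $\mathcal A^3_\beta$. By (S3), Lemma 3 and the holomorphic implicit function theorem, the equation

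$$
u=e^{tL}f+TN(u) \tag{3}
$$

has a unique small solution $u_f\in\mathcal A^3_\beta$ for $f$ in some complex ball $\|f\|_3<3r$. It depends holomorphically on $f$ and has norm $O(\|f\|_3)$. It satisfies $\partial_tu_f=F(u_f)$ and the two assertions about $u_f(0)$. If $f$ is real, uniqueness shows that $u_f(t)$ is real for real $t$.

Apply (2) and the pointwise bound of Lemma 3 to the right side of (3). This shows that $f\mapsto u_f$ is holomorphic into $\mathcal B^3$, with $\|u_f\|_{\mathcal B^3}\le C\|f\|_3$. Thus we recover the exact rate $\mu$.

Translations are isometries that commute with $L$, $N$ and $T$. By uniqueness,

$$
u_f(t,x+a)=u_{e^{a\partial_x}f}(t,x)\qquad(a\in\mathbb R).
$$

On $E$, the operator $\partial_x$ is bounded, with norm at most $1/\rho$. So the right side is holomorphic in $(a,f)$, with values in $\mathcal B^3$, for complex $|a|<\rho$ and $\|f\|_3<r$. Differentiate $k$ times at $a=0$. We find that $f\mapsto\partial_x^ku_f\in\mathcal B^3$ is holomorphic, and Cauchy's estimate gives

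$$
\|\partial_x^ku_f\|_{\mathcal B^3}\le C\,k!\,\rho^{-k}\|f\|_3\qquad(k\ge0).
$$

This proves the proposition. It also shows that $u_f$ is analytic in $x$. ∎

## 4. Uniqueness

An arbitrary decaying solution is not known to be holomorphic in time, so we compare it with $u_f$ on the real axis.

**Lemma 5.** *If $A$ is Hamiltonian and $\|A\|$ denotes its norm from $X^{3/2}$ to $X^0$, then*

$$
|\Omega(Aa,b)|\le C\|A\|\,\|a\|_0\|b\|_0 .
$$

*In particular, $\|\Delta_0Aa\|_0\le C\|A\|\,\|a\|_0$.*

*Proof.* We have $|\Omega(Aa,b)|\le C\|A\|\,\|a\|_{3/2}\|b\|_{-3/2}$. By symmetry, the same holds with $a$ and $b$ exchanged on the right. Hence

$$
|\Omega(A\Delta_ia,\Delta_jb)|\le C\|A\|\,2^{-3|i-j|/2}\|\Delta_ia\|_0\|\Delta_jb\|_0 .
$$

Sum over $i$ and $j$ using the Cauchy–Schwarz inequality. ∎

**Lemma 6.** *There is $\delta>0$ with the following property. Let $u,\tilde u$ be solutions on an interval $I$, with $m(t):=\|u(t)\|_3+\|\tilde u(t)\|_3\le\delta$. Then $u=\tilde u$ in each of these cases:*

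*(i) $u$ and $\tilde u$ agree at one time;*

*(ii) $I=[0,\infty)$, $m(t)\le\delta e^{-\mu t}$, and $Pu(0)=P\tilde u(0)$.*

*Proof.* Let $z=\kappa(u)$, $\tilde z=\kappa(\tilde u)$ and $v=z-\tilde z$. By Lemma 1, $z$ and $\tilde z$ lie in $C^1(I;X^{3/2})$, with derivatives of size $O(m)$. We have

$$
\dot v=A(t)v,\qquad A=\int_0^1W'(\tilde z+\theta v)\,d\theta,\qquad \|A-L\|+\|\dot A\|\le Cm .
$$

By Lemma 2, the operators $A$, $A-L$ and $\dot A$ are Hamiltonian. Put $q=\Omega(Av,v)$. Since $\Omega(Av,\dot v)=\Omega(\dot v,\dot v)=0$, Lemma 5 gives

$$
\dot q=\Omega(\dot Av,v),\qquad |\dot q|\le Cm\|v\|_0^2 . \tag{4}
$$

Next, $q$ differs by $O(m\|v\|_0^2)$ from

$$
\Omega(Lv,v)=\int\big((\partial_xv_1)^2-\rho^{-2}v_1^2+v_2\,g(D_x)v_2\big)\,dx,
$$

which is coercive in $X^0$ on the frequencies $\rho|\xi|>2$. So, for a fixed large $C_0$ and small $\delta$,

$$
e:=q+C_0\|\Delta_0v\|_0^2\asymp\|v\|_0^2 . \tag{5}
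$$

By Lemma 5 again, the low frequencies satisfy

$$
(\partial_t-L)\Delta_0v=h,\qquad \|h\|_0\le Cm\|v\|_0 . \tag{6}
$$

Together, (4)–(6) give $|\dot e|\le Ce$. This proves (i).

For (ii), let $Y=\sup_{t\ge0}e^{\mu t}\|v(t)\|_0$, which is finite. Then $\|h(t)\|_0\le C\delta Ye^{-2\mu t}$. The formula for $\kappa$ gives $\|v-(u-\tilde u)\|_0\le C\delta\|v\|_0$, so $\|Pv(0)\|_0\le C\delta Y$. We claim that

$$
Pv(t)=e^{tL}Pv(0)+\int_0^te^{(t-\tau)L}Ph(\tau)\,d\tau,\qquad Qv(t)=-\int_0^\infty e^{-\tau L}Qh(t+\tau)\,d\tau. \tag{7}
$$

The first identity is Duhamel's formula. In the second, the difference $w$ of the two sides lies in the range of $Q$, solves $\dot w=Lw$, and is $O(e^{-\mu t})$. For $0<\nu<\mu$, let $\chi_\nu$ be the Fourier projection that removes the frequencies where $\nu^2<\Lambda^2<\mu^2$. The proof of (2) gives $\|e^{-tL}Q\chi_\nu\|\le C_\nu e^{\nu t}$. Therefore $\chi_\nu w(0)=e^{-tL}Q\chi_\nu w(t)\to0$ as $t\to\infty$. Letting $\nu\uparrow\mu$ gives $w(0)=0$, which proves (7).

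By (2) and (7), $\|\Delta_0v(t)\|_0\le C\delta Ye^{-\mu t}$. Since $q(t)\to0$, integrating (4) from $t$ to $\infty$ gives $|q(t)|\le C\delta Y^2e^{-3\mu t}$. Now (5) yields $Y^2\le C\delta Y^2$. For small $\delta$ this forces $Y=0$. ∎

## 5. Proof of Theorem A

Take $\delta$ from Lemma 6. Decrease $r$ so that $\|u_f\|_{\mathcal B^3}\le\delta/3$ for $f\in E(r)$, and put $K(f)=u_f(0)$. Parts (a) and (b) follow from Proposition 4 and Lemma 6(i).

Suppose a solution satisfies $\|u(t)\|_3\le\frac\delta3e^{-\mu(t-t_0)}$ for $t\ge t_0$, and $Pu(t_0)\in E(r)$. Lemma 6(ii), applied to $u(t_0+\cdot)$ and $u_{Pu(t_0)}$, gives

$$
u(t_0)=K(Pu(t_0)). \tag{8}
$$

If $\|u(t)\|_3=O(e^{-\mu t})$, these hypotheses hold for all large $t_0$. This proves (d).

They also hold for $u=u_f$ and small $t_0\ge0$. Differentiating (8) at $t_0=0$ gives

$$
F(K(f))=K'(f)\,PF(K(f)).
$$

So $K$ maps solutions of the ordinary differential equation $\dot f=PF(K(f))$ on $E(r)$ to solutions of (1). Hence through each point of $M$ there is a solution that lies in $M$ for a short time in both directions.

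Choose $\varepsilon<\delta/3$ so small that $\|u\|_3<\varepsilon$ implies $Pu\in E(r)$. For a solution as in (c), the set of times at which $u(t)=K(Pu(t))$ is nonempty and closed. It is open by the preceding paragraph and Lemma 6(i). This proves (c) and completes the proof of Theorem A. ∎

## 6. The center invariant set

This section is not needed for Theorem A. It treats the second result of Shao and Yang [SY, Theorem 1.4] with the same tools.

Let $\mathbb G=\mathbb T$ and $0<\rho<1$. Let $\Pi_h$ be the Fourier projection onto $0<|\xi|<1/\rho$, and put $\Pi_d=1-\Pi_h$. Since $F$ does not depend on the mean of $\psi$, **we take $\psi$ modulo constants** in this section. The mean is recovered by integrating in time.

**Theorem B.** *Let $s\ge3$. There are a neighborhood $U$ of $0$ in $X^s$ and a set $M_c\subset U$, containing $0$ and invariant within $U$, such that:*

*(a) $\Pi_dM_c=U\cap\operatorname{Ran}\Pi_d$, and $\|\Pi_hu\|_s\le C\|\Pi_du\|_s^2$ on $M_c$;*

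*(b) every orbit through $U\setminus M_c$ leaves $U$;*

*(c) if $1/\rho\notin\mathbb N$, an orbit starting on $M_c$ with small norm $\epsilon$ stays on $M_c$, with norm at most $C\epsilon$, for $|t|\le c/\epsilon$.*

In [SY], the lifespan bound (c) is stated without the quotient by constants and without the condition $1/\rho\notin\mathbb N$. I do not prove that version, because both amendments are necessary. At $\xi=0$ and at $|\xi|=1/\rho$, the matrix $L(\xi)$ is nonzero and nilpotent. If $\|u\|_s\le C\epsilon$ up to time $t=\epsilon^{-1/2}$, Duhamel's formula at such a frequency gives

$$
\hat u(t,\xi)=(1+tL(\xi))\,\hat u(0,\xi)+O(t^2\epsilon^2).
$$

This forces $L(\xi)\hat u(0,\xi)=O(\epsilon^{3/2})$, which is incompatible with (a). The other assertions lift unchanged from the quotient to the full space.

We first establish the Cauchy theory, by differentiating in time and arguing in the manner of Kato [K].

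**Proposition 7.** *Small data in $X^s$ give solutions in $C([-1,1];X^s)$ that depend continuously on the data. If $\delta$ is small and $\|u\|_s\le\delta$ between times $0$ and $t$, then*

$$
\|\Pi_du(t)\|_s\le C\Big(b(t)\|u(0)\|_s+\delta\|u(t)\|_s+\delta\Big|\int_0^tb(t-\tau)\|u(\tau)\|_s\,d\tau\Big|\Big), \tag{9}
$$

*where $b(t)=e^{C\delta|t|}+\|e^{tL}\Pi_d\Delta_0\|$ and $C$ is independent of $\delta$.*

The last term of $b$ is $O(1+|t|)$. It is bounded if $1/\rho\notin\mathbb N$.

*Proof.* Since $\kappa(u)=u+O(\|u\|_s^2)$, it suffices to treat $\dot z=W(z)$. Let $\pi_n=\sum_{j\le n}\Delta_j$ and $\Pi=\pi_n-\Delta_0$. Consider first a solution of the finite-dimensional system $\dot z=\pi_nW(z)$, $z=\pi_nz$, with $\|z\|_s\le\delta$. All constants below are independent of $n$.

*Step 1: the linearized flow.* Let $S(t,\tau)$ be the flow of $\dot w=Aw$ on the range of $\Pi$, where $A=\Pi W'(z)\Pi$. On this range,

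$$
\Omega(Aw,w)\asymp\|w\|_0^2,\qquad \|Aw\|_0\asymp\|w\|_{3/2},\qquad \|\dot A\|\le C\delta .
$$

The identity (4) gives $\|S(t,\tau)\|\le Ce^{C\delta|t-\tau|}$ on $X^0$. The function $y=Aw$ solves $\dot y=Ay+\dot Aw$, so by Lemma 5

$$
\frac d{dt}\Omega(Ay,y)=\Omega(\dot Ay,y)+2\Omega(Ay,\dot Aw)=O(\delta\|y\|_0^2).
$$

This gives the same bound on $X^{3/2}$. Since $S$ preserves $\Omega$, duality with $X^0$ gives it on $X^{-3/2}$ too. Therefore

$$
\|\Delta_iS(t,\tau)\Delta_j\|_{X^0\to X^0}\le Ce^{C\delta|t-\tau|}\,2^{-3|i-j|/2}. \tag{10}
$$

Summing, we get $\|S(t,\tau)\|\le Ce^{C\delta|t-\tau|}$ on $X^\sigma$ for each $0\le\sigma<3/2$.

*Step 2: time derivatives.* Write $s=3k/2+\sigma$ with $k\in\mathbb N$ and $0\le\sigma<3/2$, and put $z_j=\partial_t^jz$. For $j\ge1$, the chain rule gives

$$
z_{j+1}=\pi_n\big(W'(z)z_j+\mathcal R_j\big),
$$

where $\mathcal R_j$ is a finite sum of terms $W^{(l)}(z)[z_{i_1},\dots,z_{i_l}]$ with $l\ge2$ and $1\le i_1,\dots,i_l<j$. By Lemma 1 and induction,

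$$
\|z_j-L^jz\|_{s-3j/2}\le C\|z\|_s^2\quad(1\le j\le k),\qquad \|\mathcal R_k\|_\sigma\le C\|z\|_s^2 .
$$

Thus $w=\Pi z_k$ solves

$$
\dot w-Aw=\Pi\,(W'(z)-L)\Delta_0z_k+\Pi\mathcal R_k=O(\|z\|_s^2)\quad\text{in }X^\sigma .
$$

Also $\|L^k\Pi z\|_\sigma\asymp\|\Pi z\|_s$. So Duhamel's formula for $S$ bounds $\|\Pi z(t)\|_s$ by the right side of (9), with $z$ in place of $u$.

The ordinary Duhamel formula, with source $\Delta_0(W(z)-Lz)=O(\|z\|_s^2)$, gives the same bound for $\Pi_d\Delta_0z$. It also gives it for $\Pi_hz$ when $|t|\le1$. This proves (9) for $z$. A continuity argument then shows that small data give solutions on $[-1,1]$ with

$$
\sup_{|t|\le1}\|z(t)\|_s\le C\|z(0)\|_s . \tag{11}
$$

*Step 3: the limit.* Let small data $z^n(0)\in\operatorname{Ran}\pi_n$ converge in $X^s$ as $n\to\infty$. Put $\gamma=\frac12(\frac32-\sigma)$. The frequency tails of these data tend to zero uniformly in $n$. So there is a sequence $\phi_j\to\infty$, with $\phi_0=1$ and $1\le\phi_{j+1}/\phi_j\le2^\gamma$, such that the multiplier $\phi=\sum\phi_j\Delta_j$ satisfies

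$$
\sup_n\|\phi z^n(0)\|_s\le2\sup_n\|z^n(0)\|_s .
$$

Step 2 applies to the weighted norms $\|\phi\,\cdot\|_s$, with constants independent of $\phi$. To see this, we check its two inputs. First, (10) bounds $S$ in the norm $\|\phi\,\cdot\|_\sigma$, because $\sigma+\gamma<3/2$. Second, the proof of Lemma 1 uses only Fourier multipliers in $x$ and the algebra property of $H^p$ for $p\ge1$. That property persists, because the weight $\ell(\xi)=\langle\xi\rangle^p\phi(\xi)$ satisfies $\ell(\xi+\xi')\le C(\ell(\xi)+\ell(\xi'))$ and $\ell\ge\langle\xi\rangle$.

Hence (11) bounds $\phi z^n$ in $C([-1,1];X^s)$. Moreover $\partial_tz^n$ is bounded in $X^{s-3/2}$. By the Arzelà–Ascoli theorem, $(z^n)$ is precompact in $C([-1,1];X^s)$. Every limit point solves $\dot z=W(z)$, and Lemma 6(i) shows that there is only one.

Thus the approximations converge whenever their data do. This gives existence and, by a diagonal argument, continuous dependence. Iterating over unit time intervals, we can pass to the limit in (9). ∎

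*Proof of Theorem B.* Take $\mu=\mu_*$, and let $P_u=\Pi_h-P$ be the unstable projection. Use the equivalent norm $|u|=\max(\|\Pi_du\|_s,\|\Pi_hu\|_s)$, and set $U=\{|u|<\delta\}$ with $\delta$ small. There is a constant $C_*$, independent of $\delta$, such that

$$
|e^{tL}PN(u)|+|e^{-tL}P_uN(u)|\le C_*\delta^2\mu e^{-\mu t}\qquad(t\ge0,\ |u|\le2\delta). \tag{12}
$$

For $u(0)\in U$, let $I=(t_-,t_+)$ be the maximal interval about $0$ on which the solution stays in $U$. At a finite endpoint, $|u|=\delta$. Define $M_c$ as the set of initial values for which

$$
|P_uu(t_+)|\le C_*\delta^2\ \text{ if }t_+<\infty,\qquad |Pu(t_-)|\le C_*\delta^2\ \text{ if }t_->-\infty .
$$

This set contains $0$, is invariant within $U$, and satisfies (b).

*Surjectivity.* As in [SY], we use Brouwer's theorem. Fix $f\in U\cap\operatorname{Ran}\Pi_d$. For $p\in\operatorname{Ran}\Pi_h$ with $|p|\le2C_*\delta^2<\delta$, let $u$ be the solution with $u(0)=f+p$. Choose a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Put $\theta(t)=\chi(\max|u|)$, where the maximum is taken between times $0$ and $t$. Once $|u|$ has reached $2\delta$, we set $\theta$ and $\theta N(u)$ equal to zero. Consider the map

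$$
p\longmapsto\int_{-\infty}^0\theta\,e^{-tL}PN(u)\,dt-\int_0^\infty\theta\,e^{-tL}P_uN(u)\,dt .
$$

By (12), it sends the finite-dimensional ball $|p|\le2C_*\delta^2$ to itself. It is continuous by Proposition 7 and dominated convergence, so it has a fixed point. At a fixed point, if $t_+<\infty$, Duhamel's formula gives

$$
P_uu(t_+)=-\int_{t_+}^\infty\theta\,e^{(t_+-t)L}P_uN(u)\,dt,
$$

which has norm at most $C_*\delta^2$. The same argument applies at $t_-$. Hence $f+p\in M_c$.

*Tangency.* Let $u(0)\in M_c$. Apply Duhamel's formula to $P_uu$ from $t_+$ and to $Pu$ from $t_-$. An infinite endpoint contributes nothing, because $u$ is bounded. At a finite endpoint, $\delta^2=|u(t_\pm)|^2$. Therefore

$$
|\Pi_hu(t)|\le C\sup_{\tau\in I}e^{-\mu|t-\tau|/2}|u(\tau)|^2\qquad(t\in I). \tag{13}
$$

Let $Y=\sup_{t\in I}e^{-\mu|t|/4}|u(t)|$. For small $\delta$ we have $b(t)\le Ce^{\mu|t|/8}$. So (9) and (13) give $Y\le C|u(0)|+C\delta Y$, and hence $Y\le C|u(0)|$. Now (13) at $t=0$ gives $|\Pi_hu(0)|\le C|u(0)|^2$. For small $\delta$ this implies $|u(0)|=\|\Pi_du(0)\|_s$, and (a) follows.

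*Lifespan.* Let $1/\rho\notin\mathbb N$, $u(0)\in M_c$ and $|u(0)|=\epsilon$. As long as $|u|\le D\epsilon<\delta$, the orbit stays on $M_c$, where $|u|=\|\Pi_du\|_s$. Apply (9) with $2D\epsilon$ in place of $\delta$:

$$
|u(t)|\le C_1e^{C_1D\epsilon|t|}\big(\epsilon+D^2\epsilon^2(1+|t|)\big).
$$

Here $C_1\ge1$ is independent of $D$. Take $D=4C_1$. For small $c$ and $\epsilon$, the right side is at most $D\epsilon/2$ when $|t|\le c/\epsilon$. A continuity argument proves (c). ∎

## References

[A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

[BMV] M. Berti, A. Maspero, P. Ventura, *On the analyticity of the Dirichlet–Neumann operator and Stokes waves*, arXiv:2201.04675.

[DL] G. Da Prato, A. Lunardi, *Stability, instability and center manifold theorem for fully nonlinear autonomous parabolic equations in Banach space*, Arch. Rational Mech. Anal. 101 (1988), 115–141.

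[GGSZ] O. Gomide, M. Guardia, T. Seara, C. Zeng, *On small breathers of nonlinear Klein–Gordon equations via exponentially small homoclinic splitting*, arXiv:2107.14566.

[HK] Y. Huang, A. Karakhanyan, *The well-posedness of cylindrical jets with surface tension*, arXiv:2311.13748.

[K] T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448, Springer, 1975, 25–70.

[LZ] Z. Lin, C. Zeng, *Unstable manifolds of Euler equations*, Comm. Pure Appl. Math. 66 (2013), 1803–1836.

[R] Lord Rayleigh, *On the instability of jets*, Proc. London Math. Soc. 10 (1878), 4–13.

[SY] C. Shao, H. Yang, *Local invariant structures in the dynamics of capillary water jet*, arXiv:2602.23064.

[SZ] J. Shatah, C. Zeng, *Invariant manifolds for capillary waves and a class of quasilinear PDEs*, arXiv:2602.17844.

[Y] H. Yang, *Cauchy problem for cylinder-like capillary jets*, arXiv:2410.12506.

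[Z] V. E. Zakharov, *Stability of periodic waves of finite amplitude on the surface of a deep fluid*, J. Appl. Mech. Tech. Phys. 9 (1968), 190–194.
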